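# Hierarchical Hough all-sky search for periodic gravitational waves with a guaranteed false alarm probability in disturbed data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a two-step Hough pipeline for continuous gravitational waves whose false alarm probability is bounded without assuming Gaussian noise. The two detector sites are taken to be independent. For each template, one site, which need not be known, must have noise that is either Gaussian or statistically unchanged by reordering blocks of time. The other site may contain any disturbance. The bound is exact for every bank size and observation time. We also prove that the protection is asymptotically free: a signal of expected significance $\bar s$ is found among $M$ templates with probability at least $\Phi(\bar s-\sqrt{2\ln M})-o(1)$. For almost all matched templates this is the best threshold that any test on Fourier powers can reach, even in pure Gaussian noise. The main differences from earlier Hough searches are a second stage that evaluates each piece of a track on other blocks of data, and a coincidence test based on ranks.

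## 1. Introduction

A deformed, rotating neutron star emits a nearly monochromatic gravitational wave. Searches for such waves either i) follow the ephemeris of a known pulsar, or ii) scan sky position, frequency and spin-down for unknown stars [1]. The second kind is too expensive to carry out coherently. It relies on semi-coherent methods such as the Hough transform [2, 3], which sums evidence from short Fourier transforms (SFTs) along the predicted frequency track.

The hierarchical pipeline of [4], applied to LIGO S5 data in [5], builds top-lists from the best SFTs and recomputes their significance with all the data. Its relation between significance and false alarm probability holds in Gaussian noise. Instrumental artifacts are removed by a $\chi^2$ veto [6] and by coincidences between two years of data.

Later work introduced line-robust statistics [7], backgrounds from shifted sky positions [8], fits to the loudest-candidate distribution [9] and adaptive line mitigation [10]. The O4a all-sky searches combine coincidence cuts, off-source backgrounds and manual inspection [11]. Distribution-free *upper limits* are available [12]. To our knowledge, however, no all-sky pipeline has a proved false alarm bound for *detection* in noise of unknown distribution.

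This paper gives such a pipeline and proves three results:

i) Its expected number of false alarms is at most a chosen $\alpha$ for a large nonparametric class of noise (Theorem 1).

ii) It asymptotically keeps the sensitivity of a threshold on the combined data of both sites (Theorem 2).

iii) That sensitivity is optimal among tests on SFT powers (Theorem 3).

Several ingredients come from statistics. Permutation scans are known to reach the first-order detection threshold for identically distributed observations [13]. Applied here, they would require repeating the search at least $1/\alpha$ times and would assume exchangeability of all the data. Dividing a score by its average over permutations is studied in [14], sequential tests of exchangeability in [15], and martingale bounds for permutation sums in [16]. Letting one data set screen or weight the tests in another is the idea of [17–19]. Our contribution is a statistic, computable for each candidate, that combines these ideas, and the proof that its limiting detection probability suffers no loss.

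Section 2 sets up the Hough statistic and section 3 describes the pipeline. Section 4 contains the proofs, and section 5 concludes.

## 2. The Hough transform

There are two sites, $X=1,2$, each with $N$ SFTs. We omit the site label when only one is involved. In Gaussian noise the normalized powers $\rho$ of the time-frequency pixels are independent exponential variables of unit mean. Each pixel receives a value $y$. This is either the binary peak of [2], standardized to zero mean and unit variance, or the soft value $y=\rho-1$. Noise weights are absorbed in $y$, and missing SFTs have $y=0$.

We cut the run into $B$ blocks of equal duration, for instance weeks, and process every block in the same way. Let $y_c$ be the array of values in block $c$, indexed by interferometer, position of the SFT within the block, and frequency bin.

A template $\theta$ is a sequence of fixed non-negative arrays $a_1,\dots,a_B$ of the same shape. The array $a_b$ holds the antenna-pattern weights on the piece of the track that falls in block $b$, and vanishes elsewhere. Up to centering and scale, the weighted number count of [3] is $\sum_b\langle a_b,y_b\rangle$, where $\langle\cdot,\cdot\rangle$ is the sum of pixel products.

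A bar denotes a running mean, as in $\bar a_b=(a_1+\dots+a_b)/b$. We remove the part of the template that is common to all blocks:

$$
w_b=a_b-\bar a_B,\qquad T=\sum_{b=1}^B\langle w_b,y_b\rangle,\qquad d^2=\sum_b\|w_b\|^2=(1-\kappa)\sum_b\|a_b\|^2 . \tag{1}
$$

Here $\kappa=B\|\bar a_B\|^2/\sum_b\|a_b\|^2$ is the self-overlap of the track. It is small unless the track stays in the same bins for many blocks.

For a bank of $M$ templates we scale each template so that

$$
d_1^2+d_2^2=\tau^2,\qquad \tau=\sqrt{2\ln M}. \tag{2}
$$

The *significance* $s=(T_1+T_2)/\tau$ then has zero mean and unit variance in stationary Gaussian noise. At each site we also define

$$
L=e^{T}/\,\mathbb E_G\,e^{T}, \tag{3}
$$

where $\mathbb E_G$ is the expectation in Gaussian noise with the given noise floors and gaps. We assume that the weights are small enough for it to be finite.

## 3. Description of the pipeline

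The two sites are analyzed separately. In the first stage, a Hough search on the best SFTs of each site produces a top-list of $R\le M$ templates, as in [4]. Any first stage is allowed, provided that it uses data from that site only.

In the second stage we recompute each listed candidate with all the SFTs of the site. We also evaluate each piece of its track on the earlier blocks. For $2\le b\le B$ and $c\le b$, put

$$
h_b=a_b-\bar a_{b-1},\qquad u_{bc}=\langle h_b,y_c\rangle .
$$

The new statistic is

$$
U=\prod_{b=2}^{B}\frac{e^{u_{bb}}}{b^{-1}\sum_{c\le b}e^{u_{bc}}},\qquad Z=\min(L,U). \tag{4}
$$

A factor of $U$ is large only if a piece of the track fits its own block better than the earlier ones. Adding the same array to every block changes neither $T$ nor $U$, so the mean contribution of a stationary line cancels exactly.

Finally, we sort each list by decreasing $Z$, breaking ties by a fixed order. Let $r_X(\theta)$ be the rank of $\theta$ at site $X$, and let $H=\sum_{r=1}^R1/r$. A template present in both lists is reported if

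$$
Z_1(\theta)\ge\frac{2H}{\alpha}\,r_2(\theta)\qquad\text{and}\qquad Z_2(\theta)\ge\frac{2H}{\alpha}\,r_1(\theta). \tag{5}
$$

Thus the trials factor at one site is the rank at the other. A disturbance can move a template up its list, but only one template can occupy each rank. No further veto is needed for the results below.

## 4. A two-step hierarchical Hough search in disturbed noise

### 4.1. False alarm probability

The pixels *read* by a template are those in the union of the supports of $a_1,\dots,a_B$, taken in every block. We call a site *regular* for the template if, on these pixels, either

- the data follow the Gaussian model used in (3), or
- the blocks $y_1,\dots,y_B$ are *exchangeable*, meaning that their joint distribution is invariant under permutations.

Exchangeability places no restriction on what happens inside a block. It allows any number of lines and combs, glitches with arbitrarily heavy tails, daily cycles, and arbitrary dependence between bins, SFTs and co-located interferometers. It holds, for example, for any stationary noise whose memory is shorter than a guard interval left between blocks.

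**Lemma 1.** *If a site is regular for $\theta$, then $\mathbb E Z(\theta)\le1$ at that site.*

*Proof.* In the Gaussian case $\mathbb EL=1$. In the exchangeable case, let $f_b$ be the $b$th factor of $U$. Condition on the unordered collection $\{y_1,\dots,y_b\}$ and on $y_{b+1},\dots,y_B$. This fixes $f_{b+1},\dots,f_B$ and the denominator of $f_b$, while $y_b$ is uniform on the $b$ members of the collection. Hence $f_b$ has conditional mean one, and

$$\mathbb E[f_bf_{b+1}\cdots f_B]=\mathbb E[f_{b+1}\cdots f_B].$$

Applying this for $b=2,\dots,B$ gives $\mathbb EU=1$. ∎

**Theorem 1.** *Suppose that the data of the two sites are independent. Among templates that are regular at one or both sites, the expected number reported is at most $\alpha$.*

*Proof.* Condition on the data of site 2, which fixes its list and its ranks. If site 1 is regular for $\theta$, then independence, Lemma 1 and Markov's inequality bound the probability of the first inequality in (5) by $\alpha/(2Hr_2(\theta))$. Summing over the list gives at most $\alpha/2$. Templates regular at site 2 contribute at most another $\alpha/2$. ∎

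In particular, if every template is regular somewhere, the probability of any report is at most $\alpha$. The regular site may change from one template to the next, and nothing is assumed about the other site.

If the blocks are exchangeable only within commissioning epochs, one computes $U$ in each epoch and multiplies the results. Lemma 1 still holds, because the orderings within different epochs are conditionally independent. Its proof also allows the pixel sums to be replaced by any fixed block statistics, such as sums of the $\mathcal F$-statistic.

Reading pixels off the track is necessary. Suppose that the pieces of a track are disjoint and that a signal has power $\epsilon_b$ on piece $b$. Noise with excess power $\sum_b\epsilon_b$ in every block is exchangeable, and on the track it has exactly the distribution of the signal. A rule that reads only the normalized powers on the track therefore accepts this noise as often as it accepts the signal. This applies to significance thresholds, to the $\chi^2$ test and to consistency tests between detectors.

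### 4.2. Comparison of the significance values

We now show that $\ln Z$ is close to $T-d^2/2$, the logarithm of the likelihood ratio for a normally distributed $T$.

The choice of $h_b$ in (4) gives an exact identity. Since $(b-1)(\bar y_b-\bar y_{b-1})=y_b-\bar y_b$,

$$
\sum_{c\le b}\langle a_c-\bar a_b,y_c\rangle-\sum_{c\le b-1}\langle a_c-\bar a_{b-1},y_c\rangle=\langle h_b,y_b-\bar y_b\rangle .
$$

Summing over $b$ gives $T=\sum_{b\ge2}\langle h_b,y_b-\bar y_b\rangle$, and therefore

$$
\ln U=T-\sum_{b=2}^B\psi_b,\qquad 
\psi_b=\ln\Big(\frac1b\sum_{c\le b}e^{u_{bc}}\Big)-\frac1b\sum_{c\le b}u_{bc}. \tag{6}
$$

The same identity with $y=a$ gives

$$
d^2=\sum_{b=2}^B(1-1/b)\,v_b,\qquad v_b=\|h_b\|^2 . \tag{7}
$$

To study sensitivity we need a model for the pixels read by the signal's template. We assume that they are independent, with means $0\le\epsilon\le\delta\le 1$, and that

$$
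\big|\ln\mathbb Ee^{ty}-\epsilon t-t^2/2\big|\le C(|t|^3+\delta t^2)\qquad\text{for }|t|\le t_0, \tag{8}
$$

with fixed $C$ and $t_0$. We take the reference noise in (3) to be stationary and free of gaps, so that it satisfies (8) with $\epsilon=0$.

For soft values in Gaussian noise, $\epsilon$ is the signal power in the pixel and

$$\ln\mathbb Ee^{ty}=-\ln(1-t)-t+\frac{\epsilon t}{1-t},$$

so (8) holds. It also holds for binary values, and for non-Gaussian pixels with variance $1+O(\delta)$ and uniformly exponential tails. We write $\epsilon_b$ for the array of means in block $b$.

**Lemma 2.** *Assume (8). Let all weights be at most $\delta$, and let $\|a_b\|,\|\epsilon_b\|\le\mu\le t_0/4$ for every $b$. Then*

$$
\mathbb E\,\big(T-d^2/2-\ln Z\big)_+=O\big(\mu^2(\sqrt B+B\mu^2+B\delta)\big).
$$

*Proof.* By (8) and $d^2\le B\mu^2$, we have $\ln L=T-d^2/2+O(\delta B\mu^2)$. It remains to treat $U$.

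Fix $b$, and put $W_c=u_{bc}-v_b/2$ and $g(x)=e^x-1-x$. The quantity $\psi_b$ is unchanged by a common shift of the $u_{bc}$. Hence $\ln x\le x-1$ gives

$$
\psi_b\le\frac1b\sum_{c\le b}g(W_c).
$$

We have $v_b\le2\mu^2$ and $m_c:=\langle h_b,\epsilon_c\rangle=O(\mu^2)$. By (8), $\mathbb Ee^{W_c}=\exp[m_c+O(\delta\mu^2)]$, while $\mathbb EW_c=m_c-v_b/2$. Thus

$$
\mathbb Eg(W_c)=v_b/2+O(\mu^4+\delta\mu^2).
$$

The entries of $h_b$ are at most $\mu$ in modulus, so (8) also gives $\mathbb Ee^{t_0|W_c|/\mu}=O(1)$. Since $g(x)\le x^2e^{|x|}/2$ and $\mu\le t_0/4$, it follows that $\mathbb Eg(W_c)^2=O(\mu^4)$. The $W_c$ are independent, so

$$
\mathbb E(\psi_b-v_b/2)_+=O\big(\mu^4+\delta\mu^2+\mu^2/\sqrt b\big).
$$

By (7), $\sum_bv_b/2-d^2/2\le\mu^2\ln B$. Summing over $b$ and using (6) completes the proof. ∎

The size of the loss can be seen in a simple case. Take normally distributed block sums, disjoint pieces of equal norm $\mu$, and $\epsilon_b=a_b$. Then $v_b=\mu^2b/(b-1)$, and $u_{bc}$ has mean $\mu^2$ for $c=b$ and $-\mu^2/(b-1)$ otherwise. Jensen's inequality gives

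$$
\mathbb E\sum_b\psi_b-\frac{d^2}2\le\frac{\mu^2}{2}\sum_{b=1}^{B-1}\frac1b+\big(e^{\mu^2}-1-\mu^2\big)\sum_{b=2}^B\frac1b+\frac{\mu^4}2 .
$$

A search of the size of S5 has $B=99$ weeks and $\ln M\approx32$, so that $d^2\approx32$ at each of two equal sites. The bound is then below $1.2$ per site. The factor $2H$ in (5) adds at most about $4.2$ to the logarithmic threshold. Both figures are to be compared with $\ln M\approx32$.

### 4.3. Detection probability

We let $M\to\infty$ at fixed $\alpha$, with $\delta$ and $\mu$ as in Lemma 2 and

$$
\delta=o(1/\tau),\qquad \mu^2=O(\tau^2/B),\qquad B/\tau^3\to\infty . \tag{9}
$$

For a template $\theta$, write $\bar s=\mathbb Es$ and $\lambda_X=\mathbb ET_X-d_X^2/2$. The signal need not match the template exactly. Let $\Phi$ be the standard normal distribution function.

Fix any $q\ge0$ with $q=o(\tau)$. Let $\mathcal K_X$ consist of $\theta$ and all templates with $\mathbb EZ_X>e^q$, and let $K_X$ be its size. By Lemma 1, no other template that is regular at site $X$ belongs to $\mathcal K_X$.

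**Theorem 2.** *Assume (8) and (9) for the pixels read by $\theta$, with independent sites. Suppose that $\theta$ enters both top-lists with probability tending to one, and that for some fixed $\gamma>0$*

$$
\lambda_1\ge\ln K_2+\gamma\tau^2,\qquad \lambda_2\ge\ln K_1+\gamma\tau^2 . \tag{10}
$$

*Then $\theta$ is reported with probability at least $\Phi(\bar s-\tau)-o(1)$.*

*Proof.* By Markov's inequality, with probability at least $1-2/\tau$ both sites satisfy

$$\sum_{\theta'\notin\mathcal K_X}Z_X(\theta')\le\tau e^qM.$$

On this event

$$r_X(\theta)\le K_X+\tau e^qM/Z_X(\theta).$$

Condition (5) therefore holds if

$$
Z_1\ge\frac{4HK_2}\alpha,\qquad Z_2\ge\frac{4HK_1}\alpha,\qquad Z_1Z_2\ge\frac{4H\tau e^qM}\alpha . \tag{11}
$$

Lemma 2 and (9) give $\ln Z_X\ge T_X-d_X^2/2-o_P(\tau)$, where $o_P$ denotes convergence in probability. Also $\ln H=O(\ln\tau)$ and $\operatorname{Var}T_X=O(\tau^2)$. By (10), the first two inequalities in (11) hold with probability tending to one.

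By (2), the third holds when $\tau s-\tau^2/2\ge\tau^2/2+o_P(\tau)$, that is, when $s\ge\tau+o_P(1)$. The significance is a sum of independent terms, with total variance $1+O(\delta)$ and third absolute central moments summing to $O(\delta/\tau)$. Thus $s-\bar s$ tends to a standard normal variable, which proves the claim. ∎

Suppose that the weights are proportional to the signal, and let $S^2=\sum_{X,b}\|\epsilon_b\|^2$. With $\kappa$ computed from both sites together,

$$
\bar s=S\sqrt{1-\kappa},\qquad \lambda_X=d_X^2\,(\bar s/\tau-1/2). \tag{12}
$$

For equal sites and a signal at threshold, $\lambda_X\simeq\frac12\ln M$. Condition (10) then tolerates $M^{1/2-\eta}$ *arbitrarily* disturbed templates at each site, for any fixed $\eta>0$, in addition to any number of regular ones.

It remains to check, for Doppler tracks, that the signal's own neighbours do not violate (10) and that $\kappa$ is usually negligible. In units of bins, write the tracks as $\nu(t)=\xi\cdot\phi(t)$. Here $\phi$ collects $1$, $t$ and the three components of the site's velocity, taken to be analytic and linearly independent on a fixed observation span. We assume that:

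- the SFTs are equally spaced and $N/\tau^4\to\infty$;
- a ball of radius $r\ge1$ in $\xi$ contains $O(r^5)$ templates;
- weights and signals lie within $O(1)$ bins of their tracks, with entries $O(\tau/\sqrt N)$.

These assumptions give the first two conditions in (9).

*Neighbours.* For a unit vector $\xi$, some derivative of $\xi\cdot\phi$ is nonzero at each time. By compactness, the span is covered by a bounded number of intervals, on each of which a derivative of order at most some $m$ is bounded away from zero, uniformly in $\xi$.

We use van der Corput's sublevel estimate [20]: if $|f^{(j)}|\ge1$ on an interval, with $j\ge1$, then the set $\{|f|\le x\}$ has length $O(x^{1/j})$. By Rolle's theorem this set has a bounded number of components. Two tracks separated by $\Delta\xi$ therefore share pixels in a fraction $O(|\Delta\xi|^{-1/m}+1/N)$ of the SFTs.

Consequently the overlap $\sum_b\langle a'_b,\epsilon_b\rangle$ of a template $\theta'$ with the signal exceeds $1/\tau$ only if $|\Delta\xi|=O(\tau^{3m})$. This leaves $\tau^{O(1)}$ templates. Every other template whose pixels satisfy (8) has $\mathbb EL\le\exp[1/\tau+O(\delta\tau^2)]$. For a suitable $q=o(\tau)$, the signal thus adds only $\tau^{O(1)}$ to $K_X$.

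*Self-overlap.* Fix the frequency and the sky position, and consider $n_s$ spin-down values spaced by one bin per observation time. At a given position within blocks $b\ne c$, the two pieces come within $O(1)$ bins of each other for only $O(B/|b-c|)$ of these values. The average of $\langle a_b,a_c\rangle$ over spin-down is therefore $O\big(\tau^2/(n_s|b-c|)\big)$. Since $B\|\bar a_B\|^2=B^{-1}\sum_{b,c}\langle a_b,a_c\rangle$, the average of $\kappa$ is

$$O(1/B+\ln B/n_s).$$

If $n_s/(\tau\ln B)\to\infty$, then $\kappa=o(1/\tau)$ for all but a vanishing fraction of the bank. For these templates $\bar s=S-o(1)$.

### 4.4. Optimality

We now compare with arbitrary tests on the powers $\rho$. Take one signal for each template in the geometry just described, in Gaussian noise. Let all signals have the same norm $S$, of order $\tau$, where $\epsilon$ is the signal power.

**Theorem 3.** *(i) Any test with false alarm probability at most $\alpha$ in Gaussian noise detects some signal in the bank with probability at most $\Phi(S-\tau)+\sqrt\alpha+o(1)$.*

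*(ii) Consider a test of one template with false alarm probability at most $\alpha/M$ for all exchangeable noise. If $1-\kappa$ is bounded away from zero, it detects the signal with probability at most $\Phi(S\sqrt{1-\kappa}-\tau)+\alpha+o(1)$.*

*Proof.* The likelihood ratio of one pixel is $\ell_\epsilon=e^{-\epsilon}I_0(2\sqrt{\epsilon\rho})$. For all $z\ge0$ we have $\ln I_0(2\sqrt z)=z-z^2/4+O(z^3)$. Moreover $\mathbb E\rho^2=2+O(\delta)$ and $\delta S^2=o(\tau)$. Under the signal, the full likelihood ratio therefore satisfies

$$
\ln\Lambda_\theta=\langle\epsilon,\rho-1\rangle-S^2/2+o_P(\tau). \tag{13}
$$

The inner product, now taken over all blocks and both sites, is asymptotically normal with mean and variance $S^2$. Hence $\Lambda_\theta$ exceeds $M\tau^{-O(1)}$ with probability $\Phi(S-\tau)+o(1)$.

For (i) we use a truncated second moment, as is standard for scan problems [21]. By the neighbour bound, a greedy choice gives $M'\ge M\tau^{-O(1)}$ signals with pairwise overlaps at most $1/\tau$. Averaging over the two signal phases gives

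$$\mathbb E_G[\ell_\epsilon\ell_{\epsilon'}]=I_0(2\sqrt{\epsilon\epsilon'})\le e^{\epsilon\epsilon'}.$$

It follows that

$$
V=\frac1{M'}\sum_\theta\Lambda_\theta\,\mathbf 1\{\Lambda_\theta\le M'/\tau\}
\qquad\text{satisfies}\qquad
\mathbb E_GV^2\le\frac1\tau+e^{1/\tau}.
$$

The detection probability averaged over these signals is at most

$$\Phi(S-\tau)+o(1)+\mathbb E_G[V\,\mathbf 1\{\text{report}\}].$$

By the Cauchy–Schwarz inequality, the last term is at most $\sqrt\alpha+o(1)$.

For (ii), take as noise the data with excess power $\bar\epsilon_B$ in every block. It is exchangeable. Let $\Lambda$ be the likelihood ratio of the signal against this noise. The expansion that gave (13) now gives

$$
\ln\Lambda=\sum_{X,b}\langle\epsilon_b-\bar\epsilon_B,\rho_b-1\rangle-(1-\kappa)S^2/2+o_P(\tau).
$$

Under the signal, the sum is asymptotically normal with mean and variance $(1-\kappa)S^2$. The detection probability is at most $\mathbb P(\Lambda>M)+M\cdot\alpha/M$, which is the stated bound. ∎

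By (12), the pipeline with matched soft weights attains the limit in (i), up to the term $\sqrt\alpha$, for almost all templates. Nearly stationary tracks, which are usually vetoed, keep the fraction $\sqrt{1-\kappa}$ of their significance. Part (ii) shows that no template-by-template calibration can keep more.

For weak signals, binary peaks reduce $\bar s$ by the factor $\rho_{\rm th}/\sqrt{e^{\rho_{\rm th}}-1}\le0.805$. At the same significance threshold, soft values therefore reach strains about 10% lower than the binary count of [4]. This gain is the known advantage of summing powers [2]. Theorem 1 shows that it can be taken while keeping a false alarm bound in heavy-tailed noise.

### 4.5. Selection of the best SFT data

We finally check that a small first stage keeps the signal, as Theorem 2 requires. Assume that each site holds a fixed share of $\tau^2$ and that $\ln B=o(\tau^2)$. Select the SFTs of largest weight until the squared norm $d_0^2$ of their weights reaches $8\ln B$. They form a fraction $O(\ln B/\tau^2)$ of the data.

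Rank the templates by $L^0$, defined as in (3) with the weights $a_b$ on the selected SFTs. Suppose that the signal gives this first-stage sum a mean of at least $(1-o(1))d_0^2$, as a matched signal at threshold does. Then (8) and Chebyshev's inequality give $L^0\ge B^3$ with probability tending to one.

Let $K^0$ count the templates with $\mathbb EL^0>e$, which include those lying on strong lines. By Markov's inequality, at most $M/B^2$ of the others reach $B^3$, except with probability $e/B$. A list of length $R\ge K^0+M/B^2$ is therefore enough.

The second stage needs $O(BN)$ operations per candidate to form all the products $\langle a_b,y_c\rangle$. The total cost is

$$O(MN\ln B/\tau^2+RBN).$$

If $K^0=o(M/B)$, this is $o(MN)$, less than one direct summation of all SFTs over the bank.

## 5. Conclusions and future work

We have presented a hierarchical Hough pipeline in which two steps, the statistic (4) and the rank coincidence (5), replace the vetoes of earlier searches. Its false alarm bound is exact and allows noise of unknown distribution at both sites, with arbitrary disturbances at one site for each template. Its detection threshold is asymptotically the optimal one for tests on SFT powers in Gaussian noise.

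The results have definite limits. The bound does not cover a template that meets non-Gaussian, non-exchangeable disturbances at both sites. The sensitivity theorem is asymptotic and assumes a stationary noise variance on the pixels read by the signal's template. We do not claim a lower Gaussian-noise threshold than searches with longer coherent segments, and we have not run the pipeline on simulated or real data. The next steps are to choose block lengths and epochs for real observing runs, and to extend Lemma 2 to coherent segment statistics, for which Theorem 1 already holds.
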